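\documentclass{scrartcl}
\usepackage{amsmath,amssymb,amsthm,tikz-cd,hyperref}

\newtheorem{alphThm}{Theorem}
\renewcommand{\thealphThm}{\Alph{alphThm}}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemA}{Lemma}[section]
\newtheorem{propA}[lemA]{Proposition}
\theoremstyle{definition}
\newtheorem{question}{Question}
\newtheorem{defn}[thm]{Definition}
\newtheorem{cons}[thm]{Construction}
\newtheorem{obs}[thm]{Observation}
\newtheorem{nota}[thm]{Notation}
\newtheorem{setting}[thm]{Setting}
\newtheorem{recollect}[thm]{Recollections}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
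\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\MS}{\mathrm{MS}}
\newcommand{\SH}{\mathrm{SH}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SmQP}{\mathrm{SmQP}}
\newcommand{\Span}{\mathrm{Span}}
\newcommand{\CAlg}{\mathrm{CAlg}}
\newcommand{\Catsift}{\mathrm{Cat}^{\mathrm{sift}}}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\KGL}{\mathrm{KGL}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\supp}{supp}

\title{Motivic spectra without homotopy invariance:\\ stability, cubes, and norms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct multiplicative norms along finite \'etale maps on the non--$\A^1$--invariant motivic spectra of Annala--Hoyois--Iwasa, lifting the norms of Bachmann--Hoyois, and we show that algebraic K--theory is a normed spectrum. The main step is that Weil restriction respects smooth blowup excision, which we prove using an \'etale form of the parametrised cubes of Hilman and Linskens. We also answer a question of Annala and Iwasa: inverting the projective line in pointed Zariski sheaves already yields a stable category.
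\end{abstract}

\tableofcontents

\section{Introduction}

Norms are the multiplicative counterparts of transfers. They have been central to equivariant homotopy theory since \cite{HHR}, and Bachmann and Hoyois \cite{BH}, building on an unstable construction of Voevodsky, brought them to algebraic geometry. To a finite \'etale map $w\colon T\to S$ they attach a symmetric monoidal functor $w_\otimes\colon\SH(T)\to\SH(S)$ extending the Weil restriction $w_*$ of smooth schemes. This leads to normed spectra and their power operations, of which new examples continue to be found \cite{Shin}. The theory only sees $\A^1$--invariant cohomology theories, however. For instance, its K--theory spectrum represents homotopy K--theory.

Algebraic K--theory itself, like topological cyclic homology and prismatic cohomology, lives in the larger category $\MS_S$ of Annala, Hoyois, and Iwasa \cite{AI,AHI1,AHI2}, where $\A^1$--invariance is replaced by excision for smooth blowups. To the best of our knowledge, the following has remained open.

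\begin{question}\label{q:norms}
Do the norm functors lift from $\SH$ to $\MS$?
\end{question}

The construction of \cite{BH} breaks down in three places. First, the Weil restriction of a blowup square is not a blowup square. Second, the spheres $w_\otimes S^1$ and $w_\otimes\PP^1$ have to be invertible. In $\SH$ this is read off from the model $V/(V-0)$ of a Thom space, which is not available in $\MS$. Third, norms do not preserve colimits, and their extension to spectra in \cite{BH} uses that a cyclic permutation acts trivially on a power of $\PP^1$. This is false without $\A^1$--invariance (Remark~\ref{rmk:not_symmetric}).

We answer Question~\ref{q:norms} positively by importing two ideas from the parametrised functor calculus of Hilman and Linskens \cite{HL}. One is that inverting a sphere can force the identity functor to be excisive. The other is that the indexed product of an arrow is a diagram on the \emph{parametrised cube} $w_*\Delta^1$. Such a cube has no global coordinates to induct on, but it can be controlled through its faces and complements.

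\paragraph{Spheres and stability}

The category $\MS_S$ is obtained by inverting both $S^1$ and $\PP^1$. Whether the first inversion is needed is a question which goes back to the beginning of the subject.

\begin{question}[{cf. \cite[\S2]{AI}}]\label{q:stable}
Is the category of $\PP^1$--spectra in pointed Zariski sheaves of spaces stable?
\end{question}

Annala and Iwasa work around this problem by passing to \emph{fundamental} spectra, roughly those satisfying the Bass fundamental theorem, for which they prove stability \cite[Thm.~2.4.5]{AI}. The best result known to us is \cite[Thms.~1.5(i) and 1.6]{AHI1}: after imposing elementary blowup excision \emph{and} inverting $S^1$, every spectrum is fundamental, so that the stable theory embeds fully faithfully in the unstable one. We show that neither hypothesis is needed.

\begin{alphThm}[cf. Theorem~\ref{thm:stability}]\label{A}
For every derived scheme $S$, the category $\cP_{\mathrm{Zar}}(\mathrm{Sm}_S)_*[(\PP^1)^{-1}]$ is stable, and in it the canonical map $\PP^1\to\Sigma\Gm$ has a retraction.
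\end{alphThm}

In particular, the embedding of \cite[Thm.~1.6]{AHI1} is an equivalence. The proof is short. For Question~\ref{q:norms}, it means that $w_\otimes S^1$ needs no separate treatment.

\paragraph{Cubes, blowups, and norms}

Call a map of presheaves an \emph{sbu--equivalence} if it is inverted by imposing smooth blowup excision. The geometric core of the article is the following statement, which involves neither Nisnevich descent nor stabilisation.

\begin{alphThm}[cf. Theorem~\ref{thm:weil}]\label{B}
Let $w\colon T\to S$ be a finite \'etale map of qcqs schemes. Then $w_*$ and its pointed version $w_\otimes$ preserve sbu--equivalences. For every vector bundle $V$ on $T$, the pointed presheaves $w_\otimes\Th(V)$ and $\Th(w_*V)$ are sbu--equivalent.
\end{alphThm}

A closed immersion $Z\subseteq X$ over $T$ gives a parametrised cube of subschemes of $w_*X$. We attach to any such cube a canonical resolution, and prove that it does not change the total cofibre. Theorem~\ref{B} then follows by noticing that different cubes have the same resolution. These resolutions are wonderful models in the sense of \cite{DP,Li}. For split $w$, the statement about Thom spaces and the resolution proving it are due to \cite[\S3]{AHI1}. Parametrised cubes originate in \cite{DM,Hil}, and they were used in \cite{Hil,HR} to construct norms in equivariant K--theory.

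The third difficulty is resolved by a general fact, Proposition~\ref{prop:inversion}: the formal inversion of \emph{any} object has its universal property also among functors preserving only sifted colimits. The version in \cite[\S4.1]{BH}, which is also the one used in \cite{CHLL,LLP}, needs the cyclic permutation condition. Together, these results give our main theorem.

\begin{alphThm}[cf. Theorem~\ref{thm:norms}]\label{C}
The assignment $S\mapsto\MS_S$ on qcqs schemes extends to a functor
\[
\MS^\otimes\colon\Span(\mathrm{Sch},\mathrm{all},\text{\upshape f\'et})\longrightarrow\CAlg(\Catsift),\qquad (S'\xleftarrow{f}T\xrightarrow{w}S)\longmapsto w_\otimes f^*.
\]
Its norms extend Weil restriction, and $\A^1$--localisation is a natural transformation from $\MS^\otimes$ to the functor $\SH^\otimes$ of Bachmann--Hoyois.
\end{alphThm}

Normed spectra therefore make sense without $\A^1$--invariance, and we supply the basic example.

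\begin{alphThm}[cf. Theorem~\ref{thm:kgl}]\label{D}
The spectrum $\KGL\in\MS$ representing the algebraic K--theory of qcqs schemes has a normed structure extending the norms of line bundles.
\end{alphThm}

\paragraph{Structural overview}

Theorem~\ref{A} is proved in \S\ref{sec:stability}. Independently of this, \S\ref{sec:cubes} treats cubes of subschemes and proves Theorem~\ref{B}. The two are combined in \S\ref{sec:norms} to give Theorems~\ref{C} and~\ref{D}. The purely categorical ingredients are collected in Appendix~\ref{sec:appendix}.

\subsection{Prerequisites, notations, and conventions}

Categories are $\infty$--categories. Except in Theorem~\ref{A}, schemes are classical, quasi--compact, and quasi--separated. We write $\Span$ for the category of spans of schemes with finite \'etale forward leg. We write $\Catsift$ for the category of large categories with sifted colimits and functors preserving them, equipped with the cartesian monoidal structure. For a presentably symmetric monoidal $\cC$, we write $\cC[x^{-1}]$ for the formal inversion of \cite{Rob}. For a finite \'etale map $w\colon T\to S$, we write $w_+$ for the map $T\sqcup S\to S$.

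Let $\SmQP_S$ be the category of smooth quasi--projective $S$--schemes. Let $\cP_S$ be the category of presheaves of spaces on it which send finite sums to products, and $\cP_{S,*}$ the category of its pointed objects. The latter is generated under sifted colimits by the objects $X_+$ with $X\in\SmQP_S$. For $q\colon S'\to S$ finite \'etale, $q_\sharp$ denotes the left adjoint of $q^*$.

The \emph{sbu--equivalences} in $\cP_S$ are the strongly saturated class generated by the maps
\begin{equation}\label{eq:generator}
Z\sqcup_EB\longrightarrow X,
\end{equation}
where $Z\subseteq X$ is a closed immersion in $\SmQP_S$ with blowup $B$ and exceptional divisor $E$. They are preserved by base change, by $q_\sharp$, and by products with any presheaf. Those in $\cP_{S,*}$ are generated by the same maps with a disjoint base point added. For a vector bundle $V$, we write $\PP(V)$ for the scheme of lines in $V$ and put $\Th(V)=\PP(V\oplus\A^1)/\PP(V)$. We abbreviate $\TT=\Th(\A^1)=(\PP^1,\infty)$.

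\begin{recollect}[Unstable norms]\label{rec:BH}
We use the following from \cite[\S\S3, 6.1]{BH}.
\begin{enumerate}
\item Base change and Weil restriction make $S\mapsto\SmQP_S$ a functor from $\Span$ to symmetric monoidal categories. It maps, via $X\mapsto X_+$, to a functor $\cP^\otimes_*\colon\Span\to\CAlg(\Catsift)$ with values $\cP_{S,*}$, which in turn maps to $\SH^\otimes$. The norms satisfy $w_\otimes(F_+)\simeq(w_*F)_+$, where $(w_*F)(U)=F(U\times_ST)$. Norms along fold maps are smash products.
\item The functors $w_\otimes$ preserve Nisnevich equivalences.
\item For a subpresheaf $F'\subseteq F$, the norm $w_\otimes(F/F')$ is the quotient of $w_*F$ by the subpresheaf of those $U\times_ST\to F$ which send some clopen subscheme covering $U$ into $F'$.
\end{enumerate}
\end{recollect}

\begin{recollect}[Motivic spectra]\label{rec:MS}
Let $\cV_S$ be the localisation of $\cP_{S,*}$ at the Nisnevich equivalences and the sbu--equivalences. Then $\MS_S=(\Sp\otimes\cV_S)[\TT^{-1}]$. This agrees with the definition in \cite{AHI2}. Indeed, Nisnevich sheaves are determined on quasi--projective schemes, and for Nisnevich sheaves of spectra, elementary and smooth blowup excision coincide \cite[Prop.~2.2]{AHI1}. Equivalences in $\MS_S$ are detected Zariski locally on $S$, and Thom spaces are multiplicative and invertible in $\MS_S$ \cite[\S3]{AHI1}. The $\A^1$--localisation of $\MS_S$ is $\SH(S)$.
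\end{recollect}

\section{Stability}\label{sec:stability}

We isolate a criterion for stability in \S\ref{subsec:criterion}, and verify it for the projective line in \S\ref{subsec:P1}.

\subsection{A criterion from calculus}\label{subsec:criterion}

The next lemma is a variant of \cite[Thm.~2.4.5]{AI}. We prove it in the manner of \cite{HL}, by showing that the identity functor is excisive.

\begin{lem}\label{lem:criterion}
Let $\cC$ be a pointed presentably symmetric monoidal category in which some invertible object is a retract of a suspension. Then $\cC$ is stable.
\end{lem}
\begin{proof}
Tensoring with the inverse of this object, we find maps $\unit\xrightarrow{i}\Sigma W\xrightarrow{r}\unit$ with $ri\simeq\id$. Tensoring with $W$ and then composing with $i$ and $r$ gives a natural map of internal mapping objects
\[
\Omega\Sigma X=\Hom(S^1,S^1\otimes X)\longrightarrow\Hom(\Sigma W,\Sigma W\otimes X)\longrightarrow\Hom(\unit,X)=X.
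\]
Its composite with the unit $\theta\colon X\to\Omega\Sigma X$ is $ri\otimes X$. Hence $\theta$ has a natural retraction.

Let $D$ be a pushout square in $\cC$. By the lemma of Goodwillie and Rezk (\cite{Rezk}, \cite[Lem.~6.1.1.26]{HA}, \cite[\S2.3]{HL}), the map of squares $\theta\colon D\to\Omega\Sigma D$ factors through a cartesian square. Thus $D$ is a retract of a cartesian square, and so is cartesian. In particular $\theta$ is an equivalence, that is, $\Sigma$ is fully faithful. Its right adjoint $\Omega$ is conservative, because the identity is a retract of $\Hom(W,\Omega-)$. So $\Sigma$ is an equivalence, and $\cC$ is stable by \cite[Cor.~1.4.2.27]{HA}.
\end{proof}

\subsection{The projective line}\label{subsec:P1}

\begin{setting}\label{setting}
Let $\cC$ be a pointed presentably symmetric monoidal category, and let $X\mapsto X_+$ be a symmetric monoidal functor $\SmQP_\Z\to\cC$. For a point $a\in X(\Z)$, write $(X,a)$ for the cofibre of $a\colon\unit\to X_+$. For $a\in\{0,1,\infty\}$, put $\TT_a=(\PP^1,a)$ and $U_a=\PP^1-a$. We assume that $\TT_\infty$ is invertible, and that $\PP^1_+$ is the pushout of $(U_0)_+\leftarrow(\Gm)_+\to(U_\infty)_+$.
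\end{setting}

Automorphisms of $\PP^1_\Z$ realise all permutations of $0,1,\infty$, and we use this symmetry freely. The next proof rests on the commutativity of endomorphisms of an invertible object, which also underlies the $\PP$--homotopy invariance of \cite[\S4]{AHI1}.

\begin{lem}\label{lem:points_null}
For distinct $a,b\in\{0,1,\infty\}$, the map $a\colon\unit\to\TT_b$ is null.
\end{lem}
\begin{proof}
We may take $a=0$ and $b=\infty$. Consider the endomorphisms
\[
\tau[x:y]=[x+y:y],\qquad g[x:y]=[x^2-y^2:xy]
\]
of $\PP^1_\Z$. Both fix $\infty=[1:0]$, so they act on $\TT_\infty$. Since $\TT_\infty$ is invertible, the monoid $\pi_0\Map(\TT_\infty,\TT_\infty)\cong\pi_0\Map(\unit,\unit)$ is commutative. Hence $g\tau\simeq\tau g$ on $\TT_\infty$. But $g\tau(0)=g(1)=0$, whereas $\tau g(0)=\tau(\infty)=\infty$ is the base point.
\end{proof}

\begin{lem}\label{lem:charts_null}
For all $a,b\in\{0,1,\infty\}$, the map $(U_a)_+\to\TT_b$ is null.
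\end{lem}
\begin{proof}
Suppose first that $a=b$, say $a=\infty$. The translation action of $\A^1$ on $\PP^1$ fixes $\infty$, so the map factors as
\[
\A^1_+\otimes\unit\xrightarrow{\id\otimes0}\A^1_+\otimes\TT_\infty\xrightarrow{\mathrm{act}}\TT_\infty.
\]
This is null by Lemma~\ref{lem:points_null}.

Now let $a\neq b$, and let $Y$ be the cofibre of $(a,b)\colon\unit\vee\unit\to\PP^1_+$. The map $(U_a)_+\to Y$ factors through $\TT_a$, so it is null by the first case. On the other hand, $Y$ is the cofibre of the null map $a\colon\unit\to\TT_b$. So $\TT_b\to Y$ has a retraction, and the claim follows.
\end{proof}

\begin{thm}\label{thm:stability}
In Setting~\ref{setting}, the canonical map $\TT_1\to\Sigma(\Gm,1)$ has a retraction, and $\cC$ is stable.
\end{thm}
\begin{proof}
For $a\in\{0,\infty\}$, consider the fibre sequence of pointed spaces
\[
\Map((U_a,1),\TT_1)\longrightarrow\Map((U_a)_+,\TT_1)\longrightarrow\Map(\unit,\TT_1).
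\]
The structure map of $U_a$ provides a pointed section of the second map, which is therefore surjective on $\pi_1$. So the first map has trivial kernel on $\pi_0$, and Lemma~\ref{lem:charts_null} shows that $(U_a,1)\to\TT_1$ is null. The pushout in Setting~\ref{setting} gives a cofibre sequence
\[
(U_0,1)\vee(U_\infty,1)\longrightarrow\TT_1\longrightarrow\Sigma(\Gm,1).
\]
Its first map is null, so its second map has a retraction. Now apply Lemma~\ref{lem:criterion}.
\end{proof}

Theorem~\ref{A} is the case of the functor $X\mapsto\Sigma^\infty_{\PP^1}(X\times S)_+$. The same functor with values in $\cV_S[\TT^{-1}]$ gives the form that we need later.

\begin{cor}\label{cor:MS}
The functor $\cV_S[\TT^{-1}]\to\Sp\otimes\cV_S[\TT^{-1}]\simeq\MS_S$ is an equivalence. \qed
\end{cor}

\section{Cubes and blowups}\label{sec:cubes}

In \S\ref{subsec:cubes} we introduce cubes of subschemes and study a single blowup. We iterate this in \S\ref{subsec:resolution} to obtain canonical resolutions, and we deduce Theorem~\ref{B} in \S\ref{subsec:weil}.

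Until Theorem~\ref{thm:weil}, the base $S$ is noetherian. Then $\cP_S$ is the category of all presheaves on the connected objects of $\SmQP_S$, so colimits may be computed on these. The letter $U$ always denotes such a connected object. Decomposing $S$, we assume that $w\colon T\to S$ has constant degree $n$.

\subsection{\'Etale cubes}\label{subsec:cubes}

\begin{defn}
A \emph{pair} $(F,F')$ is a set--valued $F\in\cP_S$ with a subobject $F'$. A map of pairs $(F,F')\to(G,G')$ is an \emph{excision} if $G'\sqcup_{F'}F\to G$ is an sbu--equivalence.
\end{defn}

\begin{obs}\label{obs:excisions}
The following are immediate, the first being the pasting law for pushouts.
\begin{enumerate}
\item If $g$ is an excision, then $f$ is an excision if and only if $f\circ g$ is.
\item Excisions are preserved by products with set--valued presheaves, and by $q_\sharp$ for $q$ finite \'etale.
\item A map of pairs inducing bijections $F(U)\setminus F'(U)\to G(U)\setminus G'(U)$ is an excision.
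\item An excision induces an sbu--equivalence $F/F'\to G/G'$.
\end{enumerate}
\end{obs}

\begin{cons}[The cube of $w$]
Let $\square^w$ be the Weil restriction of the constant $T$--scheme $\{0<1\}$. It is a partially ordered finite \'etale $S$--scheme, whose $S'$--points are the clopen subschemes of $T_{S'}$. In particular, $\square^w(U)$ is the ordinary cube of subsets of $\pi_0(T_U)$. This is the parametrised cube $w_*\underline{\Delta}^1$ of \cite[\S3.1]{HL} in our situation. We write $\square^w_k\subseteq\square^w$ for the clopen part classifying subschemes of degree $k$.
\end{cons}

\begin{defn}
A \emph{$w$--arrangement} on $Y\in\SmQP_S$ is a closed subscheme $A\subseteq Y\times_ST$ such that $Y$ has an \'etale cover by \emph{charts} of the following kind. Over a chart, $Y\times_ST\to Y$ is split, so that $A$ becomes a list of closed subschemes $A_1,\dots,A_n$. Moreover, the chart has an \'etale map $(x_1,\dots,x_N)$ to $\A^N_S$ such that each $A_i$ is either empty or the vanishing locus $V(x_K)$ of a subset $K$ of the coordinates.
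\end{defn}

A $w_+$--arrangement is thus a $w$--arrangement $A$ together with a closed subscheme $C\subseteq Y$, subject to having common charts. We write it as $(A,C)$.

\begin{cons}[Strata and boundary]
Let $A$ be a $w$--arrangement on $Y$. For $S'\to S$ finite \'etale and $I\in\square^w(S')$, let $A_I\subseteq Y_{S'}$ be the subfunctor of those points for which the induced map from the pullback of $I$ to $Y\times_ST$ lands in $A$. \'Etale locally this is $\bigcap_{i\in I}A_i$, so it is a closed subscheme which is smooth over $S$.

For $y\in Y(U)$, let $\supp(y)\in\square^w(U)$ be the largest clopen subscheme of $T_U$ which $y$ maps into $A$. The \emph{boundary} $\partial_A\subseteq Y$ is the subpresheaf of those $y$ with $\supp(y)\neq\varnothing$. Note that $\partial_{(A,C)}=\partial_A\cup C$. Here and below, unions are formed in $\cP_S$ and not in schemes.
\end{cons}

Let $N_m$ be the finite \'etale $S$--scheme of chains $I_0\subseteq\dots\subseteq I_m$ in $\square^w$ with $I_0$ of positive degree. Let $A_{[m]}\subseteq Y\times_SN_m$ be the stratum $A_{I_m}$ of the universal chain. These form a simplicial object of $\SmQP_S$ over $Y$. Its realisation is the parametrised colimit of $I\mapsto A_I$ over the punctured cube.

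\begin{lem}\label{lem:punctured}
The map $|A_{[\bullet]}|\to Y$ is an equivalence onto $\partial_A$.
\end{lem}
\begin{proof}
The fibre over $y\in Y(U)$ is the nerve of the poset of nonempty clopen subschemes of $\supp(y)$. This poset is empty if $\supp(y)$ is, and has a largest element otherwise.
\end{proof}

The next lemma extends \cite[Prop.~2.7]{AHI1}, which treats strict normal crossings divisors. We follow its proof, with Lemma~\ref{lem:punctured} in place of an ordinary punctured cube.

\begin{lem}\label{lem:one_blowup}
Let $(A,C)$ be a $w_+$--arrangement on $Y$. Let $Y'$ be the blowup of $Y$ in $C$, let $E$ be the exceptional divisor, and let $A'\subseteq Y'\times_ST$ be the strict transform of $A$. Then $(A',E)$ is a $w_+$--arrangement, and $(Y',\partial_{A'}\cup E)\to(Y,\partial_A\cup C)$ is an excision.
\end{lem}
\begin{proof}
Over a chart in which $C$ is empty, nothing changes. Over a chart in which $C=V(x_J)$, the blowup is covered by charts indexed by $j\in J$, with coordinates $x'_l=x_l/x_j$ for $l\in J\setminus\{j\}$ and $x'_l=x_l$ otherwise. In the $j$--th chart we have $E=V(x'_j)$, and
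\begin{equation}\label{eq:strict}
\text{the strict transform of }V(x_K)\text{ is }\begin{cases}\varnothing&\text{if }j\in K,\\ V(x'_K)&\text{if }j\notin K.\end{cases}
\end{equation}
This proves the first assertion. It also shows that strict transforms of the $A_i$ commute with intersections. Hence $A'_{[m]}$ is the blowup of $A_{[m]}$ in the smooth subscheme $A_{[m]}\times_YC$, with exceptional divisor $A'_{[m]}\times_{Y'}E$. Realising these blowup squares and using Lemma~\ref{lem:punctured}, we see that the left vertical map in
\[
\begin{tikzcd}
(\partial_{A'},\partial_{A'}\cap E)\rar\dar&(\partial_{A'}\cup E,E)\dar\\
(\partial_A,\partial_A\cap C)\rar&(\partial_A\cup C,C)
\end{tikzcd}
\]
is an excision. The horizontal maps are excisions by Observation~\ref{obs:excisions}(3), and so the right vertical map is one too. This says that the left square in
\[
\begin{tikzcd}
E\rar\dar&\partial_{A'}\cup E\rar\dar&Y'\dar\\
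C\rar&\partial_A\cup C\rar&Y
\end{tikzcd}
\]
becomes a pushout after sbu--localisation. So does the outer rectangle, by definition, and therefore so does the right square.
\end{proof}

\subsection{Resolutions}\label{subsec:resolution}

Let $A$ be a $w$--arrangement on $Y$, and write $\cI_1,\dots,\cI_n$ for the ideals of the $A_i$, which are defined \'etale locally. The monodromy of $w$ permutes them. We remove this ambiguity by making them comparable.

\begin{defn}
A $Y$--scheme $Y'$ \emph{sorts} $A$ if, \'etale locally on $Y'$, the ideals $\cI_i\cO_{Y'}$ are invertible and totally ordered by inclusion. In this case we list them, with multiplicity, as $\cL_1\supseteq\dots\supseteq\cL_n$, and put $\cL_0=\cO_{Y'}$. Each $\cL_k$ is independent of the local numbering, so it descends to an ideal on $Y'$. We let $D_k\subseteq Y'$ be the effective Cartier divisor with ideal $\cL_k\cL_{k-1}^{-1}$.
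\end{defn}

\begin{prop}\label{prop:resolution}
There is a final $Y$--scheme $\widetilde Y$ sorting $A$. Both $\widetilde Y$ and its divisors $D_k$ lie in $\SmQP_S$, and the structure map is an excision
\[
(\widetilde Y,D_1\cup\dots\cup D_n)\longrightarrow(Y,\partial_A).
\]
\end{prop}

We call the source of this map the \emph{resolution} of $A$.

\begin{proof}
We construct blowups $Y_n\to\dots\to Y_0=Y$, with an arrangement $(A^r,E_1,\dots,E_r)$ on $Y_r$ indexed by $T\sqcup S^{\sqcup r}$, starting from $A^0=A$. Write $\cI^r_i$ for the ideal of $A^r_i$, and $\cM_i$ for the product of the ideals of $E_1,\dots,E_i$. We shall ensure that $Y_r$ is covered by charts in which, for a suitable numbering:
\begin{enumerate}
\item[(a)] for $i\leq r$, we have $A^r_i=\varnothing$ and $\cI_i\cO_{Y_r}=\cM_i$;
\item[(b)] for $i>r$, we have $\cI_i\cO_{Y_r}=\cM_r\cI^r_i$;
\item[(c)] each $E_l$ is empty or is cut out by one coordinate, which is not among those cutting out any $A^r_i$.
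\end{enumerate}
For $r=0$ there is nothing to check.

Given $Y_r$ with $r<n$, let $C$ be the stratum $A^r_I$ for the universal point $I$ of $\square^w_{n-r}$. Over a chart, $C$ is the disjoint union of all $(n-r)$--fold intersections of the $A^r_i$. By (a), this is just $A^r_{r+1}\cap\dots\cap A^r_n$. Hence $C\to Y_r$ is a closed immersion, and $(A^r,E_1,\dots,E_r,C)$ is an arrangement. Since $n-r>0$, we have $C\subseteq\partial_{A^r}$, so adding $C$ does not change the boundary.

Let $Y_{r+1}$ be the blowup of $Y_r$ in $C$, with the arrangement consisting of the strict transforms and the exceptional divisor $E_{r+1}$. By Lemma~\ref{lem:one_blowup}, the map
\begin{equation}\label{eq:step}
(Y_{r+1},\partial_{A^{r+1}}\cup E_1\cup\dots\cup E_{r+1})\longrightarrow(Y_r,\partial_{A^r}\cup E_1\cup\dots\cup E_r)
\end{equation}
is an excision.

We check (a)--(c) over a chart of $Y_r$. If some $A^r_i$ with $i>r$ is empty there, then so are $C$ and $E_{r+1}$, and it suffices to renumber this $i$ as $r+1$. Otherwise $A^r_i=V(x_{K_i})$ for all $i>r$, and $C=V(x_J)$ with $J=\bigcup_{i>r}K_i$. Consider the chart of the blowup indexed by $j\in J$. By (c), the strict transforms of $E_1,\dots,E_r$ are their preimages. By \eqref{eq:strict}, condition (c) persists, and
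\[
\cI^r_i\cO_{Y_{r+1}}=x'_j\cdot\cI^{r+1}_i\qquad\text{for all }i>r.
\]
Finally, $j\in K_i$ for some $i>r$, and then $A^{r+1}_i=\varnothing$. Renumbering this $i$ as $r+1$ gives (a) and (b).

Put $\widetilde Y=Y_n$. By (a), it sorts $A$, with $D_k=E_k$, and $A^n$ is empty. Composing the maps \eqref{eq:step} gives the required excision.

For finality, suppose that $Y'$ sorts $A$ and has been lifted to $Y_r$. By (b), the ideal $\cJ$ of $C$ locally satisfies $\cM_r\cJ=\sum_{i>r}\cI_i\cO_{Y_r}$. The right side generates an invertible ideal on $Y'$. A factor of an invertible ideal is invertible, so $\cJ\cO_{Y'}$ is invertible. By the universal property of the blowup, $Y'\to Y_r$ lifts uniquely to $Y_{r+1}$.
\end{proof}

\subsection{Weil restriction}\label{subsec:weil}

\begin{nota}
Let $(F,F')$ be a pair over $T$. An element $y\in(w_*F)(U)$ is a family of elements $y_d\in F(d)$, indexed by the components $d$ of $T_U$. Let $\supp(y)$ be the union of those $d$ with $y_d\in F'(d)$, and put
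\[
w_\square(F,F')=\big(w_*F,\ \{y:\supp(y)\neq\varnothing\}\big).
\]
Suppose that $Z\subseteq X$ is a closed immersion in $\SmQP_T$, and let $\varepsilon\colon(w_*X)\times_ST\to X$ be the counit. \'Etale locally on $S$, the scheme $w_*X$ is a product $\prod_iX_i$, and $\varepsilon^{-1}Z$ consists of the preimages of smooth subschemes $Z_i\subseteq X_i$. Hence $\varepsilon^{-1}Z$ is a $w$--arrangement, and $w_\square(X,Z)=(w_*X,\partial_{\varepsilon^{-1}Z})$.
\end{nota}

In the next two propositions, $Z\subseteq X$ is a closed immersion in $\SmQP_T$, with blowup $B$ and exceptional divisor $E$.

\begin{prop}\label{prop:total_cofibre}
The map $w_\square(B,E)\to w_\square(X,Z)$ is an excision.
\end{prop}
\begin{proof}
The arrangement $\varepsilon^{-1}E$ is the scheme--theoretic preimage of $\varepsilon^{-1}Z$. So a $w_*B$--scheme sorts one if and only if it sorts the other, and the divisors $D_k$ are the same. Conversely, if $Y'\to w_*X$ sorts $\varepsilon^{-1}Z$, then the adjoint map $Y'\times_ST\to X$ pulls $Z$ back to an effective Cartier divisor. It thus lifts uniquely to $B$, which means that $Y'\to w_*X$ lifts uniquely to $w_*B$. Hence the two arrangements have the same resolution. We conclude by Proposition~\ref{prop:resolution} and Observation~\ref{obs:excisions}(1).
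\end{proof}

To pass from total cofibres to \eqref{eq:generator}, we decompose the cube into faces, using the complement of each vertex. The resulting filtration is the familiar one on an indexed power, cf.\ \cite[App.~A]{HHR}.

\begin{prop}\label{prop:generator}
Let $Q=Z\sqcup_EB$. Then $w_*Q\to w_*X$ is an sbu--equivalence.
\end{prop}
\begin{proof}
For a pair $(F,Z)$ over $T$, let $F^{\geq k}\subseteq w_*F$ consist of those $y$ whose support has degree at least $k$. Supports can only grow under pullback, so this is a subpresheaf. We have $F^{\geq n}=w_*Z$ and $F^{\geq0}=w_*F$.

Fix $0\leq k<n$. Let $q\colon\square^w_k\to S$ be the structure map, let $u\colon I\to\square^w_k$ be the universal clopen subscheme, and let $v\colon I^c\to\square^w_k$ be its complement. Suppressing the base changes from $T$ to $I$ and $I^c$, we have a natural map of pairs
\begin{equation}\label{eq:face}
q_\sharp\big(u_*Z\times v_\square(F,Z)\big)\longrightarrow(F^{\geq k},F^{\geq k+1}).
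\end{equation}
A $U$--point of the source is an element $y\in(w_*F)(U)$ together with a clopen subscheme of $\supp(y)$ of degree $k$. It lies outside the distinguished subpresheaf exactly when this subscheme is all of $\supp(y)$. So \eqref{eq:face} is an excision, by Observation~\ref{obs:excisions}(3).

On a connected scheme $d$ we have $Q(d)=Z(d)\sqcup(B(d)\setminus E(d))$. Hence $(Q,Z)$ is a pair, and $v_\square(B,E)\to v_\square(Q,Z)$ is an excision, again by Observation~\ref{obs:excisions}(3). Proposition~\ref{prop:total_cofibre} for $v$ now shows that $v_\square(Q,Z)\to v_\square(X,Z)$ is an excision. Comparing \eqref{eq:face} for $F=Q$ and $F=X$, we deduce that
\[
(Q^{\geq k},Q^{\geq k+1})\longrightarrow(X^{\geq k},X^{\geq k+1})
\]
is an excision. Since $Q^{\geq n}=X^{\geq n}$, descending induction shows that $Q^{\geq k}\to X^{\geq k}$ is an sbu--equivalence for every $k$.
\end{proof}

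\begin{prop}\label{prop:thom}
Let $V$ be a vector bundle on $T$, and put $W=w_*V$. Then $w_\otimes\Th(V)$ and $\Th(W)$ are connected by sbu--equivalences.
\end{prop}
\begin{proof}
We may assume $n\geq1$. Let $Y=w_*\PP(V\oplus\A^1)$, with the $w$--arrangement $A=\varepsilon^{-1}\PP(V)$. By Recollections~\ref{rec:BH}(3), we have $w_\otimes\Th(V)\simeq Y/\partial_A$.

On the other side, let $P=\PP(W\oplus\A^1)$ and $H=\PP(W)$. Let $A'\subseteq H\times_ST$ be the projectivisation of the kernel of the counit $W\times_ST\to V$. \'Etale locally, $W$ is a sum of trivial bundles $V_1,\dots,V_n$. Then $P$ has homogeneous coordinates $[x_1:\dots:x_n:t]$, where $x_i$ is the block of coordinates of $V_i$, and
\[
A'_i=V(x_i,t),\qquad H=V(t).
\]
So $(A',H)$ is a $w_+$--arrangement with boundary $H$, and $P/H=\Th(W)$. By Proposition~\ref{prop:resolution}, it suffices to show that $A$ and $(A',H)$ have the same resolution. We write points of $Y$ as $([y_i:t_i])_i$, so that $A_i=V(t_i)$.

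Let $[x_1:\dots:x_n:t]$ be a map $Y'\to P$ which sorts $(A',H)$. Locally, $t$ is a nonzerodivisor and $(x_i,t)=(k_i)$ for nonzerodivisors $k_i$ which are totally ordered by divisibility. One of the $k_i$ is a unit, since together they generate the unit ideal. The equations
\begin{equation}\label{eq:cremona}
x_i=k_iy_i,\qquad t=k_it_i
\end{equation}
define a map $([y_i:t_i])_i\colon Y'\to Y$. It sorts $A$, and $(t)$ is the smallest of the ideals $(t_i)$.

Conversely, given a map $([y_i:t_i])_i$ which sorts $A$, let $t$ locally generate the smallest of the $(t_i)$, and define $k_i$ and $x_i$ by \eqref{eq:cremona}. Then $(x_i,t)=(k_i)$ and one $k_i$ is a unit, so we obtain a map to $P$ which sorts $(A',H)$. Both constructions are independent of the local choices, so they glue. They are natural and mutually inverse, and hence identify the final sorting schemes.

It remains to compare the divisors. Number so that $(t_1)\supseteq\dots\supseteq(t_n)=(t)$, and put $t_0=1$. The divisors for $A$ are $D_k=V(t_k/t_{k-1})$. The sorted ideals for $(A',H)$ are
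\[
(t_n/t_n)\supseteq(t_n/t_{n-1})\supseteq\dots\supseteq(t_n/t_0),
\]
whose divisors are $\varnothing,D_n,\dots,D_1$. The two unions agree.
\end{proof}

We now drop the noetherian hypothesis and prove Theorem~\ref{B}.

\begin{thm}\label{thm:weil}
For every finite \'etale map $w\colon T\to S$, the functors $w_*\colon\cP_T\to\cP_S$ and $w_\otimes\colon\cP_{T,*}\to\cP_{S,*}$ preserve sbu--equivalences. For every vector bundle $V$ on $T$, the objects $w_\otimes\Th(V)$ and $\Th(w_*V)$ are sbu--equivalent.
\end{thm}
\begin{proof}
By noetherian approximation, $w$ together with a closed immersion $Z\subseteq X$ in $\SmQP_T$, or with $V$, is pulled back from a noetherian base. Base change preserves colimits and sbu--equivalences. It commutes with $w_*$ and $w_\otimes$, as one checks on representables, since all these functors preserve sifted colimits. Hence Propositions~\ref{prop:generator} and~\ref{prop:thom} hold over any $S$.

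The sum of a map \eqref{eq:generator} with the identity of a representable is again of the form \eqref{eq:generator}. So Lemma~\ref{lem:saturation} applies to the composite of $w_*$ with sbu--localisation. It also applies to $w_\otimes$, because $w_\otimes(f_+\vee\id_{X_+})\simeq w_*(f\sqcup\id_X)_+$.
\end{proof}

\section{Norms}\label{sec:norms}

We assemble the norm functors in \S\ref{subsec:norm_functors}, and apply them to algebraic K--theory in \S\ref{subsec:K}.

\subsection{Norm functors and spheres}\label{subsec:norm_functors}

\begin{prop}\label{prop:universal}
The functor $\Sigma^\infty\colon\cP_{S,*}\to\MS_S$ is an epimorphism in $\CAlg(\Catsift)$. A morphism $\Phi$ out of $\cP_{S,*}$ factors through it if and only if $\Phi$ inverts Nisnevich equivalences and sbu--equivalences, and $\Phi(\TT)$ is invertible.
\end{prop}
\begin{proof}
The conditions are clearly necessary. Both classes of equivalences are closed under sums with identities. So if $\Phi$ inverts both, then by Lemma~\ref{lem:saturation} it inverts every map inverted by $L\colon\cP_{S,*}\to\cV_S$. As $L$ is a symmetric monoidal localisation, $\Phi$ then factors uniquely through a symmetric monoidal functor on $\cV_S$. This functor preserves sifted colimits, since colimits in $\cV_S$ are obtained by applying $L$ to colimits in $\cP_{S,*}$. Now use Corollary~\ref{cor:MS} and Proposition~\ref{prop:inversion}.
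\end{proof}

\begin{rmk}\label{rmk:not_symmetric}
The cyclic permutation condition does fail for $\TT\in\cV_S$. Over a field $k$, the functor $X\mapsto X(k)$ sends Nisnevich squares and blowup squares to pushouts of spaces. It thus induces a symmetric monoidal functor from $\cV_k$ to pointed spaces. This sends $\TT$ to the discrete space $k_+$, on whose smash powers the symmetric groups act faithfully.
\end{rmk}

\begin{thm}\label{thm:norms}
There is a functor $\MS^\otimes\colon\Span\to\CAlg(\Catsift)$ with values $\MS_S$, and a factorisation
\[
\cP_*^\otimes\xrightarrow{\ \Sigma^\infty\ }\MS^\otimes\xrightarrow{\ L_{\A^1}\ }\SH^\otimes
\]
of the transformation of Bachmann--Hoyois. For $w\colon T\to S$ finite \'etale, $w_\otimes\colon\MS_T\to\MS_S$ is the unique morphism in $\CAlg(\Catsift)$ extending $\Sigma^\infty w_\otimes\colon\cP_{T,*}\to\MS_S$. For $X\in\SmQP_T$ and $V$ a vector bundle on $T$, it satisfies
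\[
w_\otimes\Sigma^\infty X_+\simeq\Sigma^\infty(w_*X)_+,\qquad w_\otimes\Sigma^\infty\Th(V)\simeq\Sigma^\infty\Th(w_*V).
\]
\end{thm}
\begin{proof}
We apply Lemma~\ref{lem:epis} to $\cP_*^\otimes$ and the epimorphisms of Proposition~\ref{prop:universal}. Every span is a backward map followed by a forward map, and base change certainly extends to motivic spectra. So we only have to factor $\Sigma^\infty w_\otimes$ through $\MS_T$. This functor inverts Nisnevich equivalences by Recollections~\ref{rec:BH}(2). By Theorem~\ref{thm:weil}, it inverts sbu--equivalences and sends $\TT$ to $\Sigma^\infty\Th(w_*\A^1)$, which is invertible. Hence it factors, and does so uniquely.

This constructs $\MS^\otimes$. Each functor $\cP_{S,*}\to\SH(S)$ factors through $\MS_S$, so the second part of Lemma~\ref{lem:epis} provides $L_{\A^1}$. The formulas follow from Recollections~\ref{rec:BH}(1) and Theorem~\ref{thm:weil}.
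\end{proof}

By uniqueness, norms along fold maps are tensor products. The objects $w_\otimes S^1$, which are the parametrised spheres $S^{w_+}$ of \cite[\S3.2]{HL}, are now invertible for formal reasons.

\begin{cor}\label{cor:galois}
The sphere $w_\otimes S^1\in\MS_S$ is invertible for every finite \'etale $w$. If $G$ is a finite group and $\widetilde S\to S$ is a $G$--torsor, then there are symmetric monoidal left adjoints $c_H\colon\Sp_H\to\MS_{\widetilde S/H}$ on genuine $H$--spectra, for $H\leq G$, with $c_GN_H^G\simeq w_\otimes c_H$ for $w\colon\widetilde S/H\to S$.
\end{cor}
\begin{proof}
The first claim holds because $w_\otimes$ is symmetric monoidal and $\MS_T$ is stable. The functor $K\mapsto\widetilde S\times^HK$ on finite $H$--sets takes coinduction to Weil restriction. As in \cite[\S\S9--10]{BH}, it extends to symmetric monoidal left adjoints $c_H$ on pointed $H$--spaces which commute with norms. The regular representation sphere is $N_e^HS^1$, so its image is invertible and $c_H$ extends to $\Sp_H$. The two morphisms $c_GN_H^G$ and $w_\otimes c_H$ in $\CAlg(\Catsift)$ agree on pointed $H$--spaces, and hence agree by Proposition~\ref{prop:inversion}.
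\end{proof}

\subsection{Algebraic K--theory}\label{subsec:K}

Following \cite{BH}, a \emph{normed spectrum} is a section of the cocartesian fibration over $\Span$ classified by $\MS^\otimes$ which sends backward maps to cocartesian edges. Let $\cE\to\Span$ be the cocartesian fibration classified by $S\mapsto\CAlg(\MS_S)$. A section of $\cE$ with the same property has an underlying normed spectrum.

\begin{cons}[Norms of line bundles]
The norm homomorphisms $w_*\mathbb{G}_{m,T}\to\mathbb{G}_{m,S}$ are compatible with composition and base change. As each $\SmQP_S$ is an ordinary category, this makes $\Gm$ a section of the fibration classified by $S\mapsto\CAlg(\SmQP_S)$. Its bar construction is a simplicial section, which we push forward to $\cE$. The transition functors of $\cE$ preserve geometric realisations, so the realisation exists and is computed fibrewise. Since $\Pic$ is the Nisnevich classifying stack of $\Gm$, we obtain a section $R$ of $\cE$ with
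\[
R_S=\Sigma^\infty\Pic_+.
\]
It is cocartesian on backward maps. We write $\mu_w\colon w_\otimes R_T\to R_S$ for its structure maps. For a fold map, $\mu_w$ is the multiplication.
\end{cons}

\begin{recollect}\label{rec:snaith}
Let $\beta\colon\TT\to R_S$ be the Bott element $1-[\cO(-1)]$, which is defined over $\Z$. The Snaith theorem of Annala and Iwasa (\cite[Thm.~5.3.3]{AI}, see also \cite[\S8]{AHI1}) identifies the commutative algebra $R_S[\beta^{-1}]$ with the spectrum $\KGL_S$ representing algebraic K--theory. Here, for a commutative algebra $R'$ and a map $\alpha\colon L\to R'$ from an invertible object, $R'[\alpha^{-1}]$ is the initial commutative $R'$--algebra on which $\alpha$ acts invertibly. It is idempotent over $R'$, and its underlying module is the telescope of $\alpha$ \cite[\S12]{BH}.
\end{recollect}

\begin{thm}\label{thm:kgl}
The maps $R_S\to\KGL_S$ extend uniquely to a map of sections of $\cE$. In particular, $\KGL$ is a normed spectrum and $\Sigma^\infty\Pic_+\to\KGL$ is a map of normed spectra.
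\end{thm}
\begin{proof}
Let $\Phi=w_\otimes f^*$ be the functor attached to a span starting at $S'$. It is symmetric monoidal and preserves telescopes, so it carries $R_{S'}\to\KGL_{S'}$ to the localisation of $\Phi R_{S'}$ at $\Phi\beta$. This is an epimorphism of commutative algebras. As this holds for every span, $R_{S'}\to\KGL_{S'}$ is an epimorphism in $\cE$. We also see that $f^*\KGL_{S'}\simeq\KGL_T$.

By Lemma~\ref{lem:epis}, it remains to extend $w_\otimes R_T\to R_S\to\KGL_S$ over $w_\otimes\KGL_T$ for every finite \'etale $w$. In other words, we must show that
\[
N\beta\colon w_\otimes\TT\xrightarrow{w_\otimes\beta}w_\otimes R_T\xrightarrow{\mu_w}R_S
\]
acts invertibly on $\KGL_S$. The formation of $N\beta$ commutes with base change, and the claim is Zariski local on $S$. So we may assume that $S$ is affine and that $w_*\A^1$ is trivial of rank $n$. Then $w_\otimes\TT\simeq\TT^{\otimes n}$ by Theorem~\ref{thm:norms}, and the image of $N\beta$ in $\KGL_S$ is $a\beta^n$ for some $a\in K_0(S)$.

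Over a finite \'etale cover of $S$ which splits $w$, the functor $w_\otimes$ becomes the $n$--fold tensor product and $\mu_w$ becomes the multiplication. So $a$ becomes a unit there, and hence has rank $\pm1$ at every point of $S$. A class in $K_0(S)$ is Zariski locally equal to its rank. Thus $a$ is locally a unit, as required.
\end{proof}

\appendix

\section{Sifted colimits and formal inversion}\label{sec:appendix}

This appendix explains how functors which preserve only sifted colimits descend along localisations and formal inversions. The first lemma is taken from \cite[\S2]{BH}; we recall the argument.

\begin{lemA}\label{lem:saturation}
Let $\cC$ be a cocomplete category, generated under sifted colimits by a class of objects $\cC_0$. Let $\Phi$ be a functor on $\cC$ preserving sifted colimits, and let $W_0$ be a class of maps. If $\Phi$ inverts $f\sqcup\id_G$ for all $f\in W_0$ and $G\in\cC_0$, then $\Phi$ inverts the strong saturation of $W_0$.
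\end{lemA}
\begin{proof}
Let $W$ be the class of maps $f$ such that $\Phi$ inverts $f\sqcup\id_G$ for all $G\in\cC$. It contains $W_0$ and the identities, satisfies two--out--of--three, and is closed under sifted colimits. It is closed under finite sums, because $f\sqcup g=(f\sqcup\id)(\id\sqcup g)$. Hence it is closed under all colimits of arrows, and in particular under cobase change. So $W$ is strongly saturated. Taking $G$ initial shows that $\Phi$ inverts $W$.
\end{proof}

\begin{lemA}\label{lem:epis}
Let $R\colon\cI\to\cE$ be a functor, and let $R_i\to K_i$ be an epimorphism for each $i\in\cI$. Suppose that for each map $i\to j$, the composite $R_i\to R_j\to K_j$ factors through $K_i$. Then these epimorphisms extend uniquely to a natural transformation $R\to K$. A transformation $R\to R'$ which factors objectwise through the $K_i$ factors through $K$.
\end{lemA}
\begin{proof}
Let $\cJ\subseteq\cI\times_\cE\mathrm{Fun}(\Delta^1,\cE)$ be the full subcategory on the objects $(i,R_i\to K_i)$. On mapping spaces, the fibres of $\cJ\to\cI$ are the spaces of factorisations in the statement. They are nonempty by hypothesis, and hence contractible, since $R_i\to K_i$ is an epimorphism. So $\cJ\to\cI$ is an equivalence, and its inverse is the required transformation. For the last claim, apply this to $\cI\times\Delta^1$, using the identities of the $R'_i$.
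\end{proof}

\begin{propA}\label{prop:inversion}
Let $\cC$ be a presentably symmetric monoidal category and let $x\in\cC$ be any object. For every $\mathcal{D}\in\CAlg(\Catsift)$, restriction identifies the space of morphisms $\cC[x^{-1}]\to\mathcal{D}$ in $\CAlg(\Catsift)$ with the space of those morphisms $\cC\to\mathcal{D}$ which send $x$ to an invertible object.
\end{propA}
\begin{proof}
A functor of two variables preserves sifted colimits if and only if it does so in each variable. So the product on $\Catsift$ is the tensor product of \cite[\S4.8.1]{HA}, and $\Catsift$ is presentably symmetric monoidal in a larger universe. In $\CAlg(\Catsift)$, pushouts are therefore relative tensor products, and finite products are also coproducts.

Let $\mathbb{F}$ be the free commutative monoid in spaces on one generator. Let $\lambda\colon\cC\to\cC'$ be the cobase change, along the map classifying $x$, of the sifted cocompletion of $\mathbb{F}\to\mathbb{F}^{\mathrm{gp}}$. Then $\lambda$ has the universal property in the statement, and we must identify $\cC'$ with $\cC[x^{-1}]$. Note that $\cC'$ is generated under sifted colimits by the objects $\lambda(x)^{-m}\otimes\lambda(c)$. Indeed, they generate a full symmetric monoidal subcategory, whose inclusion has a section by the universal property.

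The main point is that $\cC'$ has finite coproducts. For $k\geq0$, regard $\cC^k$ as a $\cC$--algebra via the diagonal $\Delta$. Then $\cC'\otimes_\cC\cC^k$ is obtained from $\cC^k$ by inverting $(x,\dots,x)$. This object is the tensor product of the $k$ objects $(\unit,\dots,x,\dots,\unit)$, so inverting it amounts to inverting each of them. As $\cC^k$ is the $k$--fold coproduct of $\cC$ in $\CAlg(\Catsift)$, we obtain an equivalence of $\cC'$--algebras
\[
\cC'\otimes_\cC\cC^k\simeq(\cC')^k.
\]
Now $\Delta\colon\cC\to\cC^k$ has a left adjoint $\sqcup$. It preserves sifted colimits, and it satisfies the projection formula because $\otimes$ distributes over sums. So $\sqcup\dashv\Delta$ is an adjunction in the $2$--category of $\cC$--modules in $\Catsift$. Extension of scalars is a $2$--functor, and so preserves adjunctions. It follows that $\Delta\colon\cC'\to(\cC')^k$ has a left adjoint in $\cC'$--modules, compatibly with $\lambda$. That is, $\cC'$ has finite coproducts, and these are preserved by $\lambda$ and by tensoring with any object.

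Thus $\cC'$ is cocomplete, its tensor product preserves colimits in each variable, and $\lambda$ preserves colimits. The universal property of $\cC[x^{-1}]$ holds among all such cocomplete categories. This is because $\cC[x^{-1}]$ is a relative tensor product of presentable categories \cite{Rob}, and these are closed under tensor products and small colimits among cocomplete categories. We therefore obtain symmetric monoidal functors
\[
\psi\colon\cC[x^{-1}]\to\cC',\qquad\varphi\colon\cC'\to\cC[x^{-1}]
\]
under $\cC$, where $\psi$ preserves colimits and $\varphi$ preserves sifted colimits.

The functor $\varphi$ preserves the initial object, which comes from $\cC$. The map $\varphi(a)\sqcup\varphi(b)\to\varphi(a\sqcup b)$ is an equivalence when $a=\lambda(x)^{-m}\otimes\lambda(c)$ and $b=\lambda(x)^{-m}\otimes\lambda(d)$. Any two generators can be written with a common $m$, so it is always an equivalence. Hence $\varphi$ preserves all colimits. The two universal properties now show that $\varphi\psi$ and $\psi\varphi$ are the identities.
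\end{proof}

\end{document}
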